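# Exact Exponents for a Melt of Double-Folded Ring Polymers: A Spanning Tree Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long unknotted, unconcatenated rings in the melt are thought to fold back on themselves along annealed trees. The exponents of this state have so far come from simulations and Flory arguments. We derive them rigorously for an incompressible melt of tightly double-folded rings on the cubic lattice. Up to powers of $\ln N$, a typical ring of $N$ monomers has size $N^{1/3}$, backbone length $N^{\beta/3}$, and $N^{(1+\beta)/3}$ contacts with other rings. Here $\beta\approx1.624$ is the fractal dimension of loop-erased random walk. The backbone thus scales as a loop-erased walk, contrary to the conjecture that it scales as a self-avoiding walk. For every local reversible dynamics, the longest relaxation time is at least $N^{2+\beta/3}$, again up to logarithms. Double folding is part of the definition of the model and is not derived.

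## I. Introduction

Melts of purified ring polymers relax stress by a power law, without the plateau seen for entangled linear chains [1]. Explaining this requires knowing the ring conformations. Müller, Wittmer and Cates [2] simulated rings of up to 512 monomers and found a size $R\sim N^\nu$ with $\nu=0.39\pm0.03$, near the estimate $2/5$ of Cates and Deutsch [3]. Their relaxation time grew as $N^2$, and they left open whether slower motion sets in at higher mass. Simulations of longer rings have since pointed to a crossover to $\nu=1/3$ [4,5].

A leading explanation is that each ring double-folds along a randomly branching tree, as it would in an array of obstacles [6]. Melts of lattice trees reproduce many features of simulated ring melts [5]. Three further exponents then arise:

- A tree path of $l$ steps has size $l^{\nu_{\rm path}}$.
- The backbone has length $N^\rho$.
- A ring has $N^\sigma$ contacts with other rings.

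Grosberg's Flory theory [7] gives $\nu=1/3$, $\nu_{\rm path}=3/5$ and $\rho=5/9$. He conjectured that the exact $\nu_{\rm path}$ is the self-avoiding walk exponent $0.588$, and he gave a speculative estimate that corresponds to $\sigma\approx0.91$. Scaling theories predict a relaxation time $N^{2+\rho}$ for annealed trees [8] and $N^{7/3}$ for the competing loopy globule [9].

These theories involve uncontrolled approximations. Melts of trees and of tightly double-folded rings have been simulated directly [10,11], but to our knowledge none of their three-dimensional exponents has been proved, including $\nu$.

We obtain all four exponents by comparing such a melt with the uniform spanning tree, whose relation to loop-erased walk is well known [12,13]. The main difficulty is that all rings have the same mass. Cannon, Pegden and Tucker-Foltz [14] bounded the entropy cost of cutting a spanning tree of a planar grid into a fixed number of equal pieces. We need arbitrarily many pieces in three dimensions, and we show that the cost per piece is at most a power of $\ln N$. Our other main tool, a bound on repeated crossings of an annulus, has precursors in Ref. [15].

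Section II defines the model and establishes the comparison. Section III derives the static exponents, and Section IV bounds the relaxation time. Section V states what remains open.

## II. A Spanning Forest Model

We work on a periodic cubic lattice with $V=L^3$ sites. A ring is a closed walk of $N$ labelled monomers whose bonds have length 0 (stored length) or 1. Its unit bonds make one tour around a lattice tree. They use each tree edge once in each direction, taking the edges at each site in a fixed cyclic order of the six lattice directions.

A melt configuration consists of $k$ rings whose trees partition the lattice. The measure $\mathbf P$ is uniform on these configurations. Each ring is the rim of a thin ribbon along its tree. The ribbons are disjoint discs, so the rings are unknotted and unconcatenated. This is a fully packed variant of the elastic lattice models of Ref. [11].

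We take the mean tree size to be $n=V/k=\ell^3$, where $\ell$ divides $L$, and we assume $3\le N/n\le\varphi$ for a fixed $\varphi$. The thermodynamic limit comes first: all statements hold for large $N$ and $L\ge L_0(N)$. We write
$$\lambda=\ln N .$$
Positive constants $c,C$ do not depend on $N$ or $L$. Distances are in the maximum norm, and $B(x,r)$ is the cube of radius $r$ about $x$. Paths are self-avoiding. "Connected" refers to lattice adjacency.

A tree of $m$ sites carries $g(m)=(2m-2)\binom{N}{2m-2}=N\binom{N-1}{2m-3}$ rings. The second difference of $\ln g$ is at most $-1/N$. The tree sizes of a forest $F$ satisfy $\sum_i(m_i-n)=0$, so
$$\mathbf P(F)\le Z_{\rm bal}^{-1}\exp\Big[-\sum_i (m_i-n)^2/2N\Big].\tag{1}$$
Here $Z_{\rm bal}$ counts the *balanced* spanning forests, in which every tree has $n$ sites. Our static results use only (1). They therefore also hold for a monodisperse melt of lattice trees.

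### Facts about spanning trees

Let $Z_*$ be the number of spanning trees $T$, and $\mathbf U$ the uniform measure on them. The *weight* of an edge set $E$ is $\mathbf U(E\subset T)$. For a nonempty set $S$, let $Z_S$ count the spanning forests with exactly one site of $S$, the root, in each tree. Let $\mathbf U_S$ be uniform on these forests. We use four published facts.

**(F1)** For a path $\gamma$ disjoint from $S$,
$$Z_{S\cup\gamma}/Z_S=\tfrac16\sum_\omega 6^{-|\omega|},\tag{2}$$
where the sum is over walks that avoid $S$ and have loop erasure $\gamma$. The ratio $Z_{S\cup\{x\}}/Z_S$ is the effective resistance from $x$ to $S$, which lies in $[1/6,C]$ in three dimensions. In particular, the Green function of the walk killed on $S$ is bounded [12,16].

**(F2)** The weight of a union of disjoint edge sets is at most the product of their weights [12].

**(F3)** As $L\to\infty$, $\mathbf U$ converges locally to a one-ended tree on $\mathbb Z^3$. In this tree, the path from any site to infinity is an infinite loop-erased walk [12].

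**(F4)** Let $\xi_r$ be the time at which that walk first leaves the Euclidean ball of radius $r$ about its start. There is an exponent $\beta$ such that, for $r,u\ge1$ [17],
$$\Pr\big(\xi_r\notin[r^\beta/u,\;ur^\beta]\big)\le Ce^{-c\sqrt u}.$$
It is known that $1<\beta\le5/3$ [18]. Numerically $\beta\approx1.624$ [19].

We also need an elementary estimate. A path from $y$, stopped on reaching distance $s\le N$, contains $s+1$ sites with consecutive values of one coordinate. On $\mathbb Z^3$, a random walk from one of these sites visits them at most $C\lambda$ times on average. A walk from $z$ with $|z-y|\le2s$ visits them at least $c$ times on average before leaving $B(z,6s)$. Hence:

**(F5)** Such a path has capacity at least $cs/\lambda$. The walk from $z$ hits it before leaving $B(z,6s)$ with probability at least $c/\lambda$.

### Rare patterns in the spanning tree

Fix a grid of cells of side $s\le N$, and let $\gamma_1,\dots,\gamma_p$ be vertex-disjoint paths. An *encounter* of $\gamma_i$ is a cell that $\gamma_i$ visits and that lies within distance $s$ of an earlier path of diameter at least $2s$.

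**Lemma 1.** *The sequences of $p$ disjoint paths in $B(x,2N)$ with at least $u$ encounters altogether have total weight at most $N^{Cp}e^{-cu/\lambda}$.*

*Proof.* Put $S_i=\gamma_1\cup\dots\cup\gamma_i$. In a spanning tree containing the paths, delete for each $i\ge2$ the edge that leaves $\gamma_i$ towards $\gamma_1$. Deleting also the edges of the paths gives a forest rooted at $S_p$. The weight of the sequence is therefore at most $N^{Cp}Z_{S_p}/Z_*$.

At the cost of another factor $N^{Cp}$, fix the endpoints of each $\gamma_i$ and its number $u_i$ of encounters. By (2), the sum of $Z_{S_i}/Z_{S_{i-1}}$ over $\gamma_i$ is bounded by a sum over walks that avoid $S_{i-1}$ and visit at least $u_i$ cells near earlier paths of diameter at least $2s$.

Start a trial whenever the walk is in such a cell and no trial is running. End the trial when the walk has moved more than $6s$. A trial meets a bounded number of cells, and by (F5) it hits $S_{i-1}$ with probability at least $c/\lambda$. The remainder of the walk contributes a bounded Green function. The sum is thus at most $Ce^{-cu_i/\lambda}$.

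Sum successively over $\gamma_p,\dots,\gamma_2$. Finally, $\sum_{\gamma_1}Z_{\gamma_1}/Z_*\le1$, because a tree contains only one path with given endpoints. ∎

A *crossing* of the annulus $(x,r)$ is a path in $B(x,2r)$ that joins $B(x,r)$ to the surface of $B(x,2r)$. A *$p$-bundle* consists of $p$ vertex-disjoint crossings of one annulus. For $r\le N$ and $p\ge C\lambda^4$,
$$\text{total weight of the $p$-bundles of }(x,r)\;\le\;\exp(-cp^{3/2}/\lambda).\tag{3}$$

To see this, note that bundles exist only for $p\le100r^2$, and take $s=\lceil21r/\sqrt p\,\rceil$. Each crossing visits at least $r/s$ cells, out of at most $(6r/s)^3$ available. Every path to visit a cell, except the first, has an encounter there. This gives at least $pr/2s\ge cp^{3/2}$ encounters, and Lemma 1 yields (3).

Put $\Lambda=\lambda^{20}$. Call a path *tame* if every subpath of diameter $d$ has between $d^\beta/\Lambda$ and $\Lambda d^\beta$ edges.

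**Lemma 2.** *The non-tame paths that start at a given site and have at most $N$ sites have total weight at most $e^{-c\lambda^{10}}$.*

*Proof.* On $\mathbb Z^3$, a tree path of diameter $d$ consists of initial segments of the paths to infinity from its two ends. Both segments stay within Euclidean distance $2d$ of their starting points, and one reaches distance $d/4$. Apply (F4), and sum over $d\le N$ and over endpoints within distance $N$ of the given site. A non-tame path then exists with probability at most $N^Ce^{-c\sqrt\Lambda}$.

The tree contains at most $(2N+1)^3$ candidate paths, so their expected number obeys a bound of the same form. This is a finite sum of local probabilities, and (F3) transfers the bound to $L\ge L_0(N)$. ∎

### The entropy cost of equal masses

**Proposition 3.** $Z_{\rm bal}\ge Z_*\exp(-Ck\lambda^7)$.

*Proof.* Given a spanning tree $T$, we construct a partition into connected sets of exactly $n$ sites that cuts few edges of $T$. We first make an approximate partition and then correct its masses.

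*Step 1: hulls.* Tile the lattice by $k$ cubes $Q$ of side $\ell$. Let $\kappa_Q$ be six times the size of the largest bundle in $T$, over annuli $(x,r)$ with $r\le\ell$ and $x$ within $2\ell$ of $Q$. By (3), the $\mathbf U$-mean of $\kappa_Q$ is at most $C\lambda^4$.

For each such annulus, Menger's theorem provides at most $\kappa_Q/6$ sites that meet all crossings in $T$. Delete the tree edges at these sites, and let $H(x,r)$ be the union of the resulting components that meet $B(x,r)$. This set is connected and lies between $B(x,r)$ and $B(x,2r)$. At most $\kappa_Q$ edges of $T$ leave it.

Now fix $r=\lfloor\varepsilon\ell\rfloor$, with a small constant $\varepsilon$ chosen in Step 5. For a connected set $A$ of diameter at most $\ell$ that meets $Q$, cover $A$ by a bounded number of cubes $B(x,r)$ centred in $A$. The union $\hat A$ of the corresponding sets $H(x,r)$ is the *hull* of $A$. It is connected, contains $A$, and lies within $2r$ of $A$. At most $C\kappa_Q$ edges of $T$ leave it.

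*Step 2: an approximate partition.* For each $Q$ and each positive lattice direction $e$, consider the face between $Q$ and $Q+\ell e$. Take the segment normal to this face through its centre, extending $\ell/10$ on each side. Call its hull an *arm*, and assign it to $Q$. The arms are disjoint.

Define the *core* of $Q$ as the sites more than $2r$ from the complement of $Q$, minus the bounding boxes of the six arms that enter $Q$. The core is connected and meets no arm or hull of another cube.

Divide the cubes into at most 27 classes so that cubes in one class do not touch. Treat the classes in turn. For each $Q$, consider the components of the still unassigned part of $\hat Q$.

- Assign the component containing the core to $Q$.
- Every other component is adjacent to a previously assigned site, since $\hat Q$ is connected. Assign it to the owner of such a site.

The rearmost site of an arm is adjacent to its owner's core. Each resulting part $P_Q$ is therefore connected and contains the core of $Q$. It lies within $60\ell$ of $Q$, since each class extends it by at most $2\ell$. Every edge between different parts leaves an arm or a hull $\hat Q$.

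*Step 3: the required corrections.* A site owned by a cube other than the one containing it lies outside all cores. There are at most $C_1\varepsilon n$ such sites per cube. For each, send a unit of flow from its cube to its owner along a shortest chain of face-adjacent cubes.

The net flow across a face satisfies $|\Phi(Q,Q+\ell e)|<q_0$, where $q_0=\lceil C_2\varepsilon n\rceil$. The constants $C_1,C_2$ do not depend on $\varepsilon$. Moreover, $|P_Q|-n$ is the net inflow to $Q$. All parts will thus have size $n$ if, for each positive $e$, the part of $Q$ takes exactly
$$q=q_0+\Phi(Q,Q+\ell e)\in[1,2q_0]$$
sites from the part of $Q+\ell e$.

*Step 4: sets of prescribed size.* Measure height along $e$. Call a finite set *solid* if its complement in $\mathbb Z^3$ is connected. For a site $a$ and $b=2^j$, form
$$\{a,a+e\}\cup\bigcup_{i=0}^{j}H(a+3\cdot2^ie,\,2^i)$$
and fill its cavities. The resulting *block* is connected and solid, and $a$ is its only lowest site. It lies within $5b$ of $a$ and has between $8b^3$ and $1+5b(4b+1)^2\le126b^3$ sites. At most $C\lambda\kappa_Q$ edges of $T$ leave it.

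We stack blocks, placing the lowest site of each directly above a highest site of the previous one. If $q'\ge126$ sites are still needed, we use the largest $b$ with $126b^3\le q'$. Otherwise we add a single site. Each step supplies between $q'/126$ and $q'$ sites.

After at most $C\lambda$ steps we obtain a connected *tower* $W$ of exactly $q$ sites. It lies within $C_3q^{1/3}$ of its base, with $C_3$ absolute. At most $C\lambda^2\kappa_Q$ edges of $T$ leave it.

The tower is solid, by induction on the blocks. Let $a'$ be the lowest site of a new block. The horizontal plane through $a'$, with $a'$ removed, is connected and misses the tower. An outside site above this plane has a path to infinity avoiding the new block. An outside site below it has one avoiding the old stack. Either path stays on its own side or first meets the plane away from $a'$.

*Step 5: the transfer.* Let $z$ be a highest site of the arm from $Q$ into $Q'=Q+\ell e$, and put $a=z+e$. The box
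$$\Omega=\{x:\ |x-a|\le\ell/50,\ (x-a)\cdot e\ge0\}$$
lies in the core of $Q'$. Different arms give disjoint boxes. Choose $\varepsilon$ so small that the tower based at $a$ lies in $\Omega$ and meets its surface only at $a$. Since $W$ is solid, $\Omega\setminus W$ is connected.

Transfer $W$ to $P_Q$, which stays connected through $z$. A path in $P_{Q'}$ cannot enter or leave $\Omega$ at $a$, because $z\notin P_{Q'}$. It can therefore be rerouted through $\Omega\setminus W$, so $P_{Q'}$ also stays connected.

*Step 6: counting.* The final partition cuts at most $C\lambda^2\sum_Q\kappa_Q$ edges of $T$. By Markov's inequality, this is at most $M=\lceil Ck\lambda^6\rceil$ for at least half of all spanning trees. Delete the cut edges and add at most $M$ edges within the parts to obtain a balanced forest. A given forest arises from at most
$$\sum_{j\le2M}\binom{3V}{j}\le e^{Ck\lambda^7}$$
trees. ∎

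### Comparison with the melt

Every forest of $k$ trees extends to a spanning tree, and each spanning tree contains at most $\binom Vk\le(en)^k$ such forests. Every such forest is also rooted at some $k$-set $O$, and $Z_O\le C^kZ_*$ by (F1). With $h=C\lambda^7$, equation (1) and Proposition 3 give, for any set $\mathcal A$ of these forests,
$$\mathbf P(\mathcal A)\le e^{kh}\,\mathbf U(T\text{ contains a member of }\mathcal A),\tag{4}$$
$$\mathbf P(\mathcal A)\le e^{kh}\max_{|O|=k}\mathbf U_O(\mathcal A).\tag{5}$$

**Lemma 4.** *Let a family of edge sets have total weight at most $V\theta$, with $\theta\le N^{-10}$. Suppose $j\ge kN^{-3}$ and $j\ge4kh/\ln(1/\theta)$. Then the melt contains $j$ disjoint members of the family with probability at most $e^{-kh}$.*

*Proof.* By (4) and (F2), the probability is at most $e^{kh}(V\theta)^j/j!$. Since $eV/j\le N^5\le\theta^{-1/2}$, this is at most $e^{kh}\theta^{j/2}\le e^{-kh}$. ∎

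## III. Statics: Size, Backbone and Surface of the Rings

A *contact* of a ring is a lattice edge from its tree to another tree. We write $\lambda^{O(1)}$ for a factor between $\lambda^{-C}$ and $\lambda^C$.

**Theorem 1.** *With probability at least $1-e^{-k}$, the mean diameter of the rings lies between $cN^{1/3}$ and $N^{1/3}\lambda^7$, and all but a fraction $3/\lambda$ of the rings have the following properties.*

1. *The diameter and the radius of gyration lie between $cN^{1/3}$ and $N^{1/3}\lambda^7$.*
2. *Every path in the tree is tame. Both the longest path length and the mean path length between two sites are $N^{\beta/3}\lambda^{O(1)}$.*
3. *The number of contacts is $N^{(1+\beta)/3}\lambda^{O(1)}$.*

For typical rings, therefore,
$$\nu=\frac13,\qquad\nu_{\rm path}=\frac1\beta,\qquad\rho=\frac\beta3,\qquad\sigma=\frac{1+\beta}3 .$$
The proof discards $O(\lambda)$ events, each of probability at most $e^{-kh}$.

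### Size and backbone

Let $\ell\le r\le N$ and $\delta=A(\ell/r)\lambda^{16/3}$, with $A$ a large constant. Suppose that at least $\delta k$ trees have diameter greater than $4r$. Cover the lattice by at most $V/r^3$ cubes $B(x,r)$. Each of these trees crosses one of the corresponding annuli.

Choose one crossing per tree, and group the crossings of each annulus into bundles of size $p=\lfloor\delta r^3/2n\rfloor$. At most $pV/r^3\le\delta k/2$ crossings are left over. There are thus at least $\delta k/2p\ge kN^{-3}$ disjoint bundles.

By (3), Lemma 4 excludes this if $\delta\sqrt p\ge Ch\lambda$. That condition holds for large $A$, because $\delta\sqrt p\ge cA^{3/2}\lambda^8$. Hence, simultaneously for $r=\ell,2\ell,4\ell,\dots$,
$$\text{fraction of rings with diameter}>4r\;\le\;A(\ell/r)\lambda^{16/3}.\tag{6}$$
Summing over these $O(\lambda)$ scales bounds the mean diameter by $C\ell\lambda^{19/3}$.

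Put $R=\ell\lambda^7$ and $p_1=\lceil\lambda^8\rceil$. Call a ring *regular* if its tree

- (a) has at least $n/2$ sites,
- (b) has diameter at most $R$,
- (c) contains only tame paths, and
- (d) contains no $p_1$-bundle.

There are at most $e^{kh}Z_{\rm bal}$ forests, so (1) excludes $\sum_i(m_i-n)^2\ge4Nkh$. Condition (a) therefore fails for a fraction $O(h/N)$ of the rings. By (6), condition (b) fails for a fraction $O(\lambda^{-5/3})$. Lemma 4, applied with Lemma 2 and with (3), gives fractions $O(\lambda^{-3})$ for (c) and $O(\lambda^{-4})$ for (d). All but $k/\lambda$ rings are thus regular.

In a regular tree, at least half of the pairs of sites are $c\ell$ or more apart, by (a). Every site carries a monomer and $N\le\varphi n$, so the radius of gyration is at least $c\ell$. By (c), the mean path length is at least $c\ell^\beta/\Lambda$. By (b) and (c), no path is longer than $\Lambda R^\beta$. This proves the claim about the mean diameter and parts 1 and 2.

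### Counting contacts

An *excursion* from $S$ is a walk $\omega$ that meets $S$ exactly at its two ends. Give it mass $6^{1-|\omega|}$. The total mass of excursions from a subset of $S$ to the rest of $S$ is the effective conductance between them.

An *ear* is a path that meets $S$ exactly at its two ends. By (2), the total mass of excursions whose loop erasure is the ear $\eta$ equals
$$w_S(\eta)=Z_{S\cup\eta}/Z_S .$$

In a forest rooted at $S$, an edge $e$ between different trees determines an ear, consisting of $e$ and the root paths of its two ends. For $e\in\eta$, this ear equals $\eta$ with $\mathbf U_S$-probability $w_S(\eta)$. Conditionally on that event, the remaining forest has law $\mathbf U_{S\cup\eta}$. We use two further properties.

**(W1)** Enlarging $S$ away from $\eta$ decreases $w_S(\eta)$. Shrinking $S$ to the two ends of $\eta$ and using (F1) gives $w_S(\eta)\le6\,\mathbf U(\eta\subset T)$.

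**(W2)** The excursions of diameter at least $t/2$ that start in a given cell of side $t$ have mass at most $Ct$. To see this, divide the cell into a bounded number of smaller cubes. The conductance from each cube to distance of order $t$ is at most $Ct$.

**Lemma 5.** *Let $\gamma\subset S$ be a site or a tame path of diameter at most $d$. Consider pairs $(\eta,e)$ where the ear $\eta$ starts on $\gamma$, $e\in\eta$, and the part of $\eta$ before $e$ is tame with diameter at most $d$. The sum of $w_S(\eta)$ over these pairs is at most $C\Lambda^3d^{1+\beta}$.*

*Proof.* Let $t\le d$ be a power of two. Cutting $\gamma$ into pieces of diameter $t$ shows that it meets at most $C\Lambda^2(d/t)^\beta$ cells of side $t$. By (W2), ears of diameter in $[t,2t)$ have mass at most $Ct$ per cell. Each allows at most $C\Lambda t^\beta$ positions of $e$. At the largest scale, the same bounds cover all larger ears. Scale $t$ thus contributes at most $C\Lambda^3d^\beta t$, and we sum over $t$. ∎

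### Upper bound on the surface

Fix roots $O$ and a subset $I\subset O$. Let $X_I$ be the total number of contacts of the trees rooted in $I$, and let $\mathcal R_I$ be the event that these trees are regular.

The power $X_I^m$ counts sequences of $m$ contacts. Reveal their ears successively, starting from $S=O$ and adding each ear to $S$. On $\mathcal R_I$, the part of $S$ in trees rooted in $I$ is always a union of at most $k+2m$ sites and tame paths of diameter at most $R$. Lemma 5 gives
$$\mathbf E_{\mathbf U_O}[X_I^m;\mathcal R_I]\le\big[C(k+2m)\Lambda^3R^{1+\beta}\big]^m .$$

Take $m=\lceil3kh\rceil$. Apply Markov's inequality, sum over the $2^k$ sets $I$, and use (5). Except with probability $e^{-kh}$, the regular rings have at most $Ckh\Lambda^3R^{1+\beta}$ contacts in total. All but $k/\lambda$ of them therefore obey the upper bound in part 3.

### Lower bound on the surface

Put $s=\lfloor\ell/\lambda^{100}\rfloor$ and $t=s/\lambda^{31}$. We find many cubes of size $s$ that independently have a reasonable chance of containing many contacts.

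*Step 1: independent cubes.* Fix a family of at least $cV/s^3$ disjoint cubes $B(x,10s)$. In each, mark the sites $x$ and $x+se_1$. Fix roots $O$, and colour each site by its root.

Let $S$ be the union of $O$, the root paths of all marked sites, and the root paths of all sites not interior to a cube. Given these paths, the remaining forest has law $\mathbf U_S$ and is independent in different cubes.

Call a cube *good* if it contains no root and the following holds for each integer $t'\le s$: at most $C\lambda^{28}$ cells of side $t'$ contain a site of $S\cap B(x,4s)$ within distance $t'$ of a differently coloured site of $S$. This depends only on the revealed paths.

*Step 2: at most $2k$ cubes are not good.* Consider two kinds of pattern in a cube:

- a $p_1$-bundle of the annulus $(x,5s)$;
- two disjoint paths with at least $\lambda^{12}$ encounters for some cell size $t'\le s$.

By (3) and Lemma 1, their total weight per cube is at most $e^{-c\lambda^{11}}$. By Lemma 4, we may assume that the melt has fewer than $k$ disjoint patterns of these kinds. It suffices to show that a cube with no pattern and no root is good.

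In such a cube, Menger's theorem gives fewer than $p_1$ sites that meet all crossings. From these sites and the two marked sites, follow the root paths for as long as they stay in the cube. Keep those that meet $B(x,5s)$.

The retained paths cover $S\cap B(x,5s)$, since a root path arriving from the surface must make a crossing after its last visit to the surface. Each has one colour and diameter at least $5s$. Paths of different colours are disjoint. The number of cells in question is therefore at most $(p_1+2)^2\lambda^{12}$, as required.

*Step 3: the mean number of contacts.* Take a good cube whose marked sites have different colours. Consider the excursions that go from the colour of $x$ to another colour and visit $D=B(x,3s)$. We claim that their mass is at least $cs/\lambda$.

Reduce the electrical network to $D\cup S$. Excursions that miss $D$ become direct links between sites of $S\setminus D$. After these links are deleted, the conductance between the colour of $x$ and the other colours is the mass in question. By Rayleigh monotonicity, it is at least the conductance within $D$ between the root paths of the two marked sites.

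Each of these root paths has an initial piece in $B(x,2s)$ that reaches distance $s$. Let a potential equal 1 on one piece and 0 on the other. Subtract its mean over $D$, and multiply by a cutoff that falls linearly from 1 on $B(x,2s)$ to 0 on the surface of $D$. By the Poincaré inequality, the energy grows by at most a constant factor. The new function has modulus at least $1/2$ on one piece, so (F5) proves the claim.

Now discard the excursions whose ends are within $t$ of each other.

- Those starting in $B(x,4s)$ have mass at most $C\lambda^{28}t=Cs/\lambda^3$. This follows from goodness and (W2), by summing over dyadic values of the distance between the ends.
- Those starting outside $B(x,4s)$ have mass at most $Ct$. Their initial parts up to $D$ have mass at most $Cs$, by time reversal. From $D$, the chance of returning within $t$ of the start is at most $Ct/s$.

Non-tame ears have negligible mass, by (W1) and Lemma 2. Mass at least $cs/\lambda$ remains.

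Let $Y$ count the edges from the colour of $x$ to another colour whose ear lies in the cube, is tame, and has ends more than $t$ apart. Each such ear has at least $t^\beta/\Lambda$ edges. Since $\beta\le5/3$, the conditional mean satisfies
$$\mathbf EY=\sum_\eta w_S(\eta)\,|\eta|\;\ge\;y:=s^{1+\beta}/\lambda^{74}.$$

*Step 4: the second moment.* Condition on one edge counted by $Y$ and on its ear $\eta$. Relative to $S\cup\eta$, the ear of any counted edge is a subpath of its original ear. If it is the whole original ear, (W1) bounds the total contribution by $\mathbf EY$. Otherwise it is tame and has an end on $\eta$, so Lemma 5 applies with $d=20s$. Thus
$$\mathbf EY^2\le\mathbf EY\,\big(\mathbf EY+C\Lambda^3s^{1+\beta}\big).$$
By the Paley–Zygmund inequality, $Y\ge y/2$ with conditional probability at least $\lambda^{-135}$.

*Step 5: summing over cubes.* Let $I$ be the roots of any set of at least $k/\lambda$ regular trees. Each progression of step $se_1$ contains at most $R/s+1$ sites of a regular tree. Each such tree therefore has at least $cns/R$ sites $x$ for which $x+se_1$ belongs to another tree.

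Average over the $V$ translates of the family of cubes. Some translate has at least
$$c|I|\,n/(s^2R)-2k\ge k\lambda^{191}$$
good cubes in which $x$ has a colour in $I$ and $x+se_1$ has a different colour.

For fixed $O$, $I$ and translate, this last event depends only on the revealed paths. On it, Step 4 and the Chernoff bound show that $X_I<ky$ has conditional probability at most $\exp(-k\lambda^{56}/8)$. Summing over $I$ and the translates, and applying (5), costs only a factor $2^kVe^{kh}$.

Hence fewer than $k/\lambda$ regular rings have fewer than $y$ contacts. This completes the proof of Theorem 1. ∎

### Comparison with earlier estimates

| Exponent | Ring simulation [2] | Tree theory [7] | Tree simulation [10] | Theorem 1 |
|---|---|---|---|---|
| $\nu$ | 0.39(3) | 1/3 | 0.32(2) | $1/3$ |
| $\nu_{\rm path}$ | – | 3/5, conjectured 0.588 | 0.593(7) | $1/\beta\approx0.616$ |
| $\rho$ | – | 5/9, conjectured 0.567 | 0.52(5) | $\beta/3\approx0.541$ |
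| $\sigma$ | – | about 0.91 | – | $(1+\beta)/3\approx0.875$ |

The rigorous bound $\beta\le5/3$ gives $\nu_{\rm path}\ge3/5$. The value $0.588$ is thus excluded for this model without using the numerical value of $\beta$. The simulated $\nu_{\rm path}$ lies about three quoted errors below ours. It comes from a different model with trees of at most 900 segments, and we have not shown that finite size accounts for the difference.

The scaling relation $\gamma_{\rm contact}=2-\sigma$ [4], which we do not prove, would give a contact probability exponent $(5-\beta)/3\approx1.125$. Reported values range from about 1.05 to 1.2 [7].

## IV. Dynamics of the Double-Folded Rings

Each tree edge is traversed by two bonds of its ring. Join their labels by a *chord* of the circle $\mathbb Z/N\mathbb Z$. Since the ring tours a tree, no two chords cross. Moving stored length across a tree edge shifts one end of a chord by one label. Growing or retracting a hairpin creates or destroys a chord between adjacent labels.

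We call a continuous-time Markov dynamics *local* if it obeys detailed balance for $\mathbf P$ and, for some constant $K$:

- each transition shifts at most $K$ chord ends, each by at most $K$ labels;
- only chords whose ends are at most $K$ labels apart are created or destroyed;
- each existing chord is altered at rate at most $K$.

This includes diffusion of stored length, hairpin moves, and the handing of a leaf site from one ring to another. Constants may now depend on $K$.

**Theorem 2.** *For every local dynamics, there is an observable of a single ring whose normalized equilibrium autocorrelation is at least $e^{-t/\tau}$ at all times $t$, where*
$$\tau\ge c\,N^{2+\beta/3}/\lambda^{52}.$$

The proof is variational, as in Aldous's treatment of Markov chains on abstract trees [20].

*Proof.* We first count long chords. Root a regular tree at a centroid $z$, so that every proper rooted subtree has at most half of the sites. Put $m_0=n/4p_1$ and $r=\lfloor\ell/8\rfloor$. The sites whose subtrees contain at least $m_0$ sites form a connected trunk.

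Suppose the trunk stayed within $B(z,r-1)$. At least $n/4$ sites of the tree lie outside $B(z,2r)$. They would belong to at least $p_1$ disjoint side branches, each crossing the annulus $(z,r)$. This contradicts (d).

The trunk therefore contains a path of diameter at least $r$. By (c), this path has at least $c\ell^\beta/\Lambda$ edges. Each has at least $m_0$ sites on either side, so its chord has ends at least $m_0$ labels apart.

Put $v=\lfloor m_0/8\rfloor$. For labels $a,b$ at cyclic distance at least $7v$, define for the first ring
$$f_{ab}=\sum_{\text{chords }(i,j)}\psi(i,j)^2,\qquad\psi(i,j)=\max\Big(0,\;1-\frac{|i-a|+|j-b|}{v}\Big),$$
where both orientations of each chord are included. Each long chord contributes at least $cv^2$ to $\sum_{a,b}f_{ab}$. The first ring is regular with probability at least $1/2$. Hence some $f=f_{ab}$ satisfies
$$\langle f\rangle\ge c\,(v/N)^2\,\ell^\beta/\Lambda .\tag{7}$$

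The function $f'=f_{a+3v,\,b+3v}$ has the same law as $f$, since $\mathbf P$ is invariant under cyclic relabelling. A chord contributing to $f$ would cross any chord contributing to $f'$, so $ff'=0$. Consequently
$$4\,{\rm Var}\,f\ge\langle(f-f')^2\rangle=2\langle f^2\rangle\ge2\langle f\rangle^2 .\tag{8}$$

In one transition, a bounded number of values of $\psi$ change, each by $O(1/v)$. Thus $(\Delta f)^2\le Cv^{-2}\sum\psi^2$, where the sum is over chords present only before or only after the transition. Detailed balance makes these two contributions equal on average. Each chord is altered at bounded rate, so the Dirichlet form obeys
$$\mathcal E(f)\le Cv^{-2}\langle f\rangle .\tag{9}$$

By the spectral theorem and Jensen's inequality, the normalized autocorrelation of $f$ is at least $e^{-t/\tau}$ with $\tau={\rm Var}f/\mathcal E(f)$. Equations (7)–(9) give $\tau\ge cv^4\ell^\beta/(N^2\Lambda)$. Since $v\ge cN/\lambda^8$, the theorem follows. ∎

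The exponent $2+\beta/3\approx2.54$ rigorously exceeds $7/3$. In this model, the $N^2$ law observed in Ref. [2] cannot persist to high mass. The theorem proves the lower-bound half of the prediction $\tau\sim N^{2+\rho}$ [6,8], with the value of $\rho$ found above. It does not contradict Ref. [9], whose rings can open into loops.

## V. Conclusion

For an incompressible melt of tightly double-folded rings, we have determined the size, path, backbone and surface exponents and bounded the relaxation time from below. The mechanism is that equal masses cost at most a power of $\ln N$ in entropy per ring. Any pattern that is sufficiently rare in the uniform spanning tree therefore remains rare in the melt. Compactness follows from the cost of crowding many branches together. The other exponents are all fixed by the dimension of loop-erased walk.

The results have three limitations.

- We have not proved that unrestricted rings, such as those of Ref. [2], belong to this universality class. Nor have we treated vacancies or other branching weights.
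- Theorem 1 controls typical rings and the mean diameter. It does not control the mean-square radius, to which rare extended rings could contribute.
- We have no matching upper bound on the relaxation time.

A direct test of universality would be to measure $\nu_{\rm path}$ and $\sigma$ in larger melts and compare them with $0.616$ and $0.875$.
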